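\documentclass{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\arabic*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\dv}{\mathbf{dim}}

\begin{document}

\title{Tits forms, bricks and a Nullstellensatz for semistable modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite-dimensional algebra over an algebraically closed field and let $q(x)=\langle x,x\rangle$ be its Tits form.
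We prove the brick versions of the theorems of Bongartz and de la Pe\~na on $q$:
(a) If $A$ is $\tau$-tilting finite, then $q$ is weakly positive.
(b) If $A$ is $g$-tame, or if $A$ is not strictly wild, then $q$ is weakly non-negative.
There are no restrictions on the quiver, the global dimension or the characteristic.
Both statements come from an existence theorem.
If a weight $\theta$ vanishes on a dimension vector $d$, and $\langle x,d-x\rangle<0$ for all dimension vectors $x<d$ with $\theta(x)>0$,
then the relations of $A$ have a $\theta$-semistable solution of dimension vector $d$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we strengthen two classical theorems which relate the representation type of an algebra to its Tits form.
One concerns representation-finite algebras (see K.~Bongartz \cite{bongartz}, who extended the argument of J.~Tits for quivers \cite{gabriel})
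and the other concerns tame algebras (see J.~A.~de la Pe\~na \cite{pena}).
They are recalled as claims (1) and (2) of Theorem \ref{thma}.

In $\tau$-tilting theory and in the theory of moduli spaces one counts bricks rather than indecomposable modules; see \cite{dij,ckw} and the survey \cite{mp}.
This leads to much weaker notions of finiteness and tameness, and to the problem of whether they still impose the same conditions on the Tits form.
To our knowledge this was known only for special classes of algebras.
Theorem \ref{thmb} gives a positive answer for all algebras.

Let us fix the setting. The field $\kk$ is algebraically closed, of any characteristic.
Let $Q=(Q_0,Q_1,s,t)$ be a finite quiver, possibly with loops and oriented cycles, and let $J$ be the ideal of $\kk Q$ generated by the arrows.
Let $A=\kk Q/I$, where $I$ is an ideal with $J^n\subseteq I\subseteq J^2$ for some $n$.
Every finite-dimensional $\kk$-algebra is Morita equivalent to such an algebra.
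An \textit{$A$-module} is a finite-dimensional representation of $Q$ which is annihilated by $I$.

Choose a set $R\subseteq I$ which gives a basis of $I/(IJ+JI)$, such that each $\rho\in R$ is a linear combination of paths with a common source $s(\rho)$ and a common target $t(\rho)$.
For $x,y\in\RR^{Q_0}$ put
\begin{equation}
\label{form}
\langle x,y\rangle=\sum_{i\in Q_0}x_iy_i-\sum_{\alpha\in Q_1}x_{s(\alpha)}y_{t(\alpha)}+\sum_{\rho\in R}x_{s(\rho)}y_{t(\rho)}
\end{equation}
and $(x,y)=\langle x,y\rangle+\langle y,x\rangle$. The \textit{Tits form} of $A$ is $q(x)=\langle x,x\rangle$.
The number of elements of $R$ from $i$ to $j$ is the dimension of $\Ext^2_A$ between the corresponding simple modules \cite{bongartz}.
In particular, \eqref{form} is the Euler form when $A$ has global dimension at most two.

A \textit{dimension vector} is an element of $\NN_0^{Q_0}$.
We order vectors componentwise, we write $x<y$ if $x\le y$ and $x\ne y$, and we put $|x|=\sum_i x_i$.
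The form $q$ is \textit{weakly positive} if $q(d)>0$ for all dimension vectors $d\ne0$,
and \textit{weakly non-negative} if $q(d)\ge0$ for all of them.

Theorem \ref{thma} is from \cite{bongartz,pena}. It is usually stated for quivers without oriented cycles.

\begin{thm}
\label{thma}
The Tits form has the following properties.
\begin{enumerate}
\item If $A$ is representation-finite, then $q$ is weakly positive.
\item If $A$ is tame, then $q$ is weakly non-negative.
\end{enumerate}
\end{thm}

A module $B$ is a \textit{brick} if $\End_A(B)=\kk$.
By \cite[Theorem 4.2]{dij}, $A$ is \textit{$\tau$-tilting finite} iff it has finitely many bricks up to isomorphism.
The algebra $A$ is \textit{strictly wild} if there is a fully faithful exact linear functor from the finite-dimensional modules over the free algebra in two generators to the $A$-modules.
It is \textit{$g$-tame} if its $g$-vector fan is dense; see Section \ref{secwalls}.
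Tame algebras are not strictly wild, and they are $g$-tame by a theorem of P.-G.~Plamondon and T.~Yurikusa \cite{py}.
Hence claims (1)--(3) of our main result contain Theorem \ref{thma}.

\begin{thm}
\label{thmb}
The following hold for every algebra $A$ as above.
\begin{enumerate}
\item If $q$ is not weakly positive, then $A$ has infinitely many non-isomorphic bricks with the same dimension vector.
In particular, the Tits form of a $\tau$-tilting finite algebra is weakly positive.
\item If $q$ is not weakly non-negative, then $A$ is strictly wild.
\item If $q$ is not weakly non-negative, then $A$ is not $g$-tame.
\item For every dimension vector $d\ne0$ there are bricks $B_1,\ldots,B_m$ with
$\sum_j\dv B_j=d$ and $\sum_j q(\dv B_j)\le q(d)$.
\end{enumerate}
\end{thm}

Claims (1), (2) and (4) are proved in Section \ref{secbricks} and claim (3) in Section \ref{secwalls}.
By (1) and (4), a $\tau$-tilting finite algebra has a brick of every dimension vector $d$ with $q(d)=1$.

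The earlier results concern classes of algebras for which the brick notions agree with the classical ones.
C.~Chindris, R.~Kinser and J.~Weyman \cite{ckw} showed that a connected algebra with a preprojective component is representation-finite if it has finitely many bricks in each dimension.
Q.~Wang \cite{wang} related $\tau$-tilting finiteness to representation-finiteness and to the Tits form for simply connected algebras.
T.~Br\"ustle, J.~A.~de la Pe\~na and A.~Skowro\'nski \cite{bps} proved that a strongly simply connected algebra is tame iff $q$ is weakly non-negative;
otherwise it has a wild concealed convex subcategory.
E.~D.~B{\o}rve, J.~F.~Grevstad and E.~S.~Rundsveen \cite{bgr} proved that wild concealed algebras are not $g$-tame, and they also treated incidence algebras.

For arbitrary algebras the two sets of notions are far apart, and the proof of Theorem \ref{thma} does not help.
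That proof uses $q$ only to compare the dimension of a module variety with the dimension of the group acting on it.
Such a comparison does not produce bricks.
For example, if $A=\kk[z_1,\ldots,z_4]/(z_1,\ldots,z_4)^2$, then the variety of $2n$-dimensional modules has dimension at least $5n^2>\dim\mathrm{GL}_{2n}$, but the only brick is the simple module.
We will instead use the way in which the group acts on the equations.

A \textit{weight} is a linear form $\theta\colon\RR^{Q_0}\to\RR$.
Following A.~King \cite{king}, a representation $M$ is \textit{$\theta$-semistable} if $\theta(\dv M)=0$ and $\theta(\dv N)\le0$ for all subrepresentations $N$.
It is \textit{$\theta$-stable} if, in addition, $M\ne0$ and the inequality is strict for $N\ne0,M$.
The $\theta$-semistable $A$-modules form an abelian length category whose simple objects are the $\theta$-stable modules.
So $\theta$-stable modules are bricks, and there are no nonzero maps between non-isomorphic ones.

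Our main tool is a kind of projective Nullstellensatz.
It says that the relations of $A$ have a common zero outside the unstable locus if there are not too many of them.

\begin{thm}
\label{thmc}
Let $d\ne0$ be a dimension vector and let $\theta$ be a weight with $\theta(d)=0$. Suppose that
\begin{equation}
\label{hyp}
\langle x,d-x\rangle<0\quad\text{for every dimension vector $x<d$ with $\theta(x)>0$.}
\end{equation}
Then there is a $\theta$-semistable $A$-module with dimension vector $d$.
\end{thm}

For $I=0$ this follows from the dimension count for subrepresentations in A.~Schofield's paper \cite{schofield}.
Our proof is in Section \ref{secnull}.
It applies the weight argument behind C.~Teleman's quantization theorem \cite{teleman} to the Koszul complex of the relations.
That argument was developed further, also for derived zero loci, by D.~Halpern-Leistner \cite{hl,hl2},
and it was used for quivers without relations in \cite{bbfpr}.
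We include it in full because we need it in every characteristic.

\section{Equations of module varieties}
\label{seceq}

Fix a dimension vector $d\ne0$. The group $G=\prod_i\mathrm{GL}_{d_i}(\kk)$ acts by change of basis on its Lie algebra $\fg=\bigoplus_i\End(\kk^{d_i})$ and on the spaces
$$
V=\bigoplus_{\alpha\in Q_1}\Hom(\kk^{d_{s(\alpha)}},\kk^{d_{t(\alpha)}}),\qquad
W=\bigoplus_{\rho\in R}\Hom(\kk^{d_{s(\rho)}},\kk^{d_{t(\rho)}}).
$$
The points of $V$ are representations of $Q$. Those which are $A$-modules form a closed subset $\md(A,d)$ containing $0$.
For $u\in\kk Q$ and $M\in V$ we write $u(M)$ for the action of $u$ on $\bigoplus_i\kk^{d_i}$.
Evaluation of the relations is a $G$-equivariant polynomial map
$$f\colon V\to W,\qquad f(M)=(\rho(M))_{\rho\in R}.$$
We call $M$ \textit{nilpotent} if it is annihilated by a power of $J$.

If $Q$ has oriented cycles, then $R$ need not generate $I$, so $f^{-1}(0)$ can be larger than $\md(A,d)$.
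The purpose of this section is to show that one invariant equation repairs this, and to record two standard consequences.

\begin{prop}
\label{propeq}
Every nilpotent $M\in f^{-1}(0)$ is an $A$-module.
Moreover, there is a $G$-invariant polynomial $h$ on $V$ which equals $0$ on $\md(A,d)$ and $1$ on the rest of $f^{-1}(0)$.
\end{prop}

\begin{proof}
The ideal $I$ contains a power of $J$, so it has finitely many generators $g_1,\ldots,g_m$.
By the choice of $R$, each $g_a$ is congruent modulo the span of $R$ to a finite sum $\sum_{b,\nu}u_{ab\nu}g_bv_{ab\nu}$,
where in every term $u_{ab\nu}\in J$ or $v_{ab\nu}\in J$.
For $M\in V$ define a linear operator $T_M$ on $\End(\bigoplus_i\kk^{d_i})^m$ by
$$T_M(X_1,\ldots,X_m)=\Big(\sum_{b,\nu}u_{ab\nu}(M)X_bv_{ab\nu}(M)\Big)_{a=1,\ldots,m}.$$
The polynomial $h(M)=1-\det(1-T_M)$ is $G$-invariant.
If $M$ is nilpotent, then so is $T_M$, and $h(M)=0$. This applies in particular to $A$-modules.

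If $f(M)=0$ and $M$ is not an $A$-module, then $(g_1(M),\ldots,g_m(M))$ is a nonzero fixed vector of $T_M$.
Hence $h(M)=1$, and $M$ is not nilpotent.
\end{proof}

\begin{cor}
\label{corinf}
If $q(d)\le0$ and there is a $\theta$-stable $A$-module with dimension vector $d$, then there are infinitely many non-isomorphic ones.
\end{cor}

\begin{proof}
By Proposition \ref{propeq}, $\md(A,d)$ is open in $f^{-1}(0)$.
Having a subrepresentation of a given dimension vector is a closed condition, because Grassmannians are projective.
So the $\theta$-stable $A$-modules form a nonempty open subset of $f^{-1}(0)$.
By Krull's theorem its dimension is at least $\dim V-\dim W=\dim G-q(d)\ge\dim G$.
The orbit of a brick has dimension $\dim G-1$, so there are infinitely many orbits.
\end{proof}

\begin{cor}
\label{corext}
For all $A$-modules $M$ and $N$,
$$\dim\Ext^1_A(M,N)\ge\dim\Hom_A(M,N)-\langle\dv M,\dv N\rangle.$$
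\end{cor}

\begin{proof}
Put $x=\dv M$ and $y=\dv N$. A tuple $\xi\in\bigoplus_\alpha\Hom(M_{s(\alpha)},N_{t(\alpha)})$ defines a nilpotent representation with the matrices
$\left[\begin{smallmatrix}N_\alpha&\xi_\alpha\\0&M_\alpha\end{smallmatrix}\right]$.
By Proposition \ref{propeq}, it is an $A$-module iff it is annihilated by $R$.
This amounts to $\sum_\rho x_{s(\rho)}y_{t(\rho)}$ linear equations on $\xi$, whose solutions are the \textit{cocycles}.
The space $\Ext^1_A(M,N)$ is the quotient of the cocycles by the coboundaries,
and the latter form a space of dimension $\sum_ix_iy_i-\dim\Hom_A(M,N)$.
\end{proof}

\section{A Nullstellensatz for semistable modules}
\label{secnull}

This section is devoted to Theorem \ref{thmc}. We fix $d$ and $\theta$ satisfying its assumptions,
and we write $V^{ss}$ for the set of $\theta$-semistable points of $V$.
The proof takes four lemmas. The first describes $V\setminus V^{ss}$, the second interprets \eqref{hyp},
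and the last two show that removing $V\setminus V^{ss}$ does not change certain cohomology groups.

We recall the Harder--Narasimhan filtration; see \cite{reineke}.
The \textit{slope} of a nonzero representation $M$ of $Q$ is $\theta(\dv M)/|\dv M|$.
We call $M$ \textit{slope semistable} if no nonzero subrepresentation has a larger slope.
Every $M\in V$ has a unique filtration $0=M^0\subset M^1\subset\ldots\subset M^r=M$
whose quotients are slope semistable with strictly decreasing slopes. It satisfies
\begin{equation}
\label{homvan}
\Hom(M^j,M/M^j)=0\quad\text{for all }j.
\end{equation}
The \textit{type} of $M$ is the sequence $\sigma=(d^1,\ldots,d^r)$ of the dimension vectors of the quotients.
Put $x^j=d^1+\ldots+d^j$. The \textit{polygon} of $\sigma$ is the concave piecewise linear function whose graph has the vertices $(|x^j|,\theta(x^j))$, $0\le j\le r$.
For every subrepresentation $N$ of $M$, the point $(|\dv N|,\theta(\dv N))$ lies on or below this graph.
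Since $\theta(d)=0$, we have $r=1$ iff $M\in V^{ss}$, and
\begin{equation}
\label{pos}
\theta(x^j)>0\quad\text{for }0<j<r.
\end{equation}

Given a type $\sigma$, fix decompositions $\kk^{d_i}=\kk^{d^1_i}\oplus\ldots\oplus\kk^{d^r_i}$.
Let $\lambda\colon\kk^*\to G$ be the one-parameter subgroup for which $\lambda(z)$ acts on the $a$-th summand by $z^{-a}$.
A linear map from an $a$-th summand to a $b$-th summand then has $\lambda$-weight $a-b$.
For a $G$-module $U$, we write $U_0$, $U_{>0}$ and $U_{\ge0}$ for the sums of the indicated $\lambda$-weight spaces.

The partial sums of the summands form a flag. Its stabilizer is a parabolic subgroup $P\subseteq G$ with Lie algebra $\fg_{\ge0}$,
and $V_{\ge0}$ consists of the representations which preserve the flag.
Let $Y\subseteq V_{\ge0}$ consist of those for which all quotients of the flag are slope semistable.
Then $Y$ is $P$-stable and $Y=Y_0\times V_{>0}$ for an open subset $Y_0$ of $V_0$.
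The set of all representations of type $\sigma$ is $S_\sigma=G\cdot Y$.

Lemma \ref{lemstrata} is essentially contained in \cite{reineke}.

\begin{lem}
\label{lemstrata}
The types with $r\ge2$ which occur in $V$ can be listed as $\sigma_1,\ldots,\sigma_m$ in such a way that the following hold for all $l$.
\begin{enumerate}
\item The set $X_l=V^{ss}\cup S_{\sigma_1}\cup\ldots\cup S_{\sigma_l}$ is open in $V$.
\item For $\sigma=\sigma_l$, the action map $G\times^PY\to X_l$ is a closed immersion with image $S_\sigma$.
\item The normal bundle $\cN$ of $S_\sigma$ in $X_l$ fits into an exact sequence of $P$-equivariant vector bundles
\begin{equation}
\label{normal}
0\to\cO_Y\otimes\fg/\fg_{\ge0}\to\cO_Y\otimes V/V_{\ge0}\to\cN|_Y\to0.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
List the types so that the areas under their polygons do not decrease.
The variety $G\times^PV_{\ge0}$ consists of the pairs formed by a point $M\in V$ and a filtration of $M$ whose quotients have the dimension vectors $d^1,\ldots,d^r$.
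Its projection $\pi_\sigma$ to $V$ is proper.

Suppose that such a pair is not in $G\times^PY$. Then one of the quotients has a subrepresentation of larger slope.
Its preimage in $M$ gives a point strictly above the polygon of $\sigma$.
So the polygon of the type of $M$ lies above the polygon of $\sigma$ and has a strictly larger area.
It follows that $V\setminus X_l$ is the union of the images of $\pi_{\sigma_{l+1}},\ldots,\pi_{\sigma_m}$, which proves (1).
It also follows that $\pi_\sigma^{-1}(X_l)=G\times^PY$ for $\sigma=\sigma_l$.
Hence the map in (2) is proper. It is injective because the Harder--Narasimhan filtration is unique.

Pick $M\in Y$ and $\xi\in\fg$, and suppose that the tangent vector
$\xi\cdot M=(\xi_{t(\alpha)}M_\alpha-M_\alpha\xi_{s(\alpha)})_\alpha$ lies in $V_{\ge0}$.
Then the maps $M^j\to M/M^j$ induced by $\xi$ are homomorphisms of representations.
They vanish by \eqref{homvan}, so $\xi\in\fg_{\ge0}$.
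Thus $\xi\mapsto\xi\cdot M$ induces an injection $\fg/\fg_{\ge0}\to V/V_{\ge0}$.
This means that the map in (2) has injective differentials, and so it is a closed immersion.
The cokernel of the injection is the normal space at $M$, which gives (3).
\end{proof}

For a finite-dimensional $G$-module $U$, let $w(U)$ be the sum of the absolute values of its negative $\lambda$-weights, counted with multiplicities.
The next lemma is the only place where \eqref{hyp} is used.

\begin{lem}
\label{lemweight}
For every type with $r\ge2$ we have $w(\fg)-w(V)+w(W)<0$.
\end{lem}

\begin{proof}
For any two vertices $i$ and $i'$,
$$w\big(\Hom(\kk^{d_i},\kk^{d_{i'}})\big)=\sum_{a<b}(b-a)\,d^a_id^b_{i'}=\sum_{j=1}^{r-1}x^j_i\,(d-x^j)_{i'}.$$
Summing over the vertices, the arrows and the relations, we get
$$w(\fg)-w(V)+w(W)=\sum_{j=1}^{r-1}\langle x^j,d-x^j\rangle.$$
Every term on the right is negative by \eqref{pos} and \eqref{hyp}.
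\end{proof}

Let a linear algebraic group $L$ act on a variety $X$.
If $\cF$ is an $L$-equivariant quasi-coherent sheaf, or a bounded complex of such sheaves,
we write $H^*_L(X,\cF)$ for its (hyper)cohomology on the quotient stack $[X/L]$.
The rational cohomology of $L$ is denoted by $H^*(L,-)$; see \cite[Chapters I.4 and I.6]{jantzen}.

\begin{rem}
\label{remcoh}
We use the following standard facts, which hold in every characteristic.
\begin{enumerate}
\item[(a)] The functors $H^*_L(X,-)$ have long exact sequences and commute with increasing unions of sheaves.
They are unchanged by pushing forward along an equivariant closed immersion.
\item[(b)] There is a spectral sequence $H^a(L,H^b(X,\cF))\Rightarrow H_L^{a+b}(X,\cF)$.
If $X$ is affine, then $H^*_L(X,\cF)=H^*(L,\Gamma(X,\cF))$.
\item[(c)] $H^*_G(G\times^PY,\cF)=H^*_P(Y,\cF|_Y)$.
\item[(d)] Let $X$ be smooth, let $S\subseteq X$ be a smooth closed $L$-stable subvariety of codimension $c$ with normal bundle $\cN$,
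and let $\cE$ be an equivariant vector bundle. The local cohomology sheaves $\mathcal{H}^i_S(\cE)$ vanish for $i\ne c$, so there is a long exact sequence
$$\ldots\to H^{i-c}_L(X,\mathcal{H}^c_S(\cE))\to H^i_L(X,\cE)\to H^i_L(X\setminus S,\cE)\to\ldots$$
If $\mathcal{I}$ is the ideal sheaf of $S$, then $\mathcal{H}^c_S(\cE)$ is the increasing union of the sheaves $\mathcal{E}xt^c(\cO_X/\mathcal{I}^n,\cE)$.
The successive quotients are
\begin{equation}
\label{graded}
\cE|_S\otimes\det\cN\otimes(\mathrm{Sym}^n\cN^\vee)^\vee,\qquad n\ge0.
\end{equation}
\end{enumerate}
\end{rem}

Lemmas \ref{lemvan} and \ref{lemres} follow the method of \cite{teleman}.

\begin{lem}
\label{lemvan}
Let $U$ be a finite-dimensional $P$-module all of whose $\lambda$-weights are negative.
If $\cF$ is a $P$-equivariant coherent quotient of $\cO_Y\otimes U$, then $H^*_P(Y,\cF)=0$.
\end{lem}

\begin{proof}
Cover $Y$ by finitely many sets $Y'\times V_{>0}$ with $Y'$ affine and open in $Y_0$.
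These sets and their intersections are affine and $\lambda$-stable, and their coordinate rings have only $\lambda$-weights $\le0$.
So the \v{C}ech complex of $\cF$ has only negative $\lambda$-weights. The same is then true of each $P$-module $C=H^b(Y,\cF)$.

Let $P_u=1+\fg_{>0}$ be the unipotent radical of $P$. Under conjugation, $\kk[P_u]$ has only $\lambda$-weights $\le0$.
The groups $H^*(P_u,C)$ are computed by the Hochschild complex with the terms $C\otimes\kk[P_u]^{\otimes n}$, so they have only negative $\lambda$-weights.
The subgroup $P'=\lambda(\kk^*)P_u$ is normal in $P$. As tori are linearly reductive,
$$H^*(P',C)=H^*(P_u,C)^{\lambda(\kk^*)}=0.$$
The Lyndon--Hochschild--Serre spectral sequence now gives $H^*(P,C)=0$, and Remark \ref{remcoh}(b) finishes the proof.
\end{proof}

Put $W'=W\oplus\kk$, where $G$ acts trivially on $\kk$, and $\cE_p=\cO_V\otimes\bigwedge^p(W')^\vee$.

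\begin{lem}
\label{lemres}
For every $p\ge0$, the restriction map $H^*_G(V,\cE_p)\to H^*_G(V^{ss},\cE_p)$ is bijective.
\end{lem}

\begin{proof}
Since $X_m=V$ and $X_0=V^{ss}$, it is enough to treat the restriction from $X_l$ to $X_{l-1}$. Put $\sigma=\sigma_l$.
By Lemma \ref{lemstrata} and Remark \ref{remcoh}(a), (c), (d), we have to show that $H^*_P(Y,\cF_n)=0$ for all $n$,
where $\cF_n$ is the restriction to $Y$ of the sheaf \eqref{graded} for $\cE=\cE_p$ and $S=S_\sigma$.

By \eqref{normal}, $\cF_n$ is a quotient of $\cO_Y\otimes U$, where
$$U={\textstyle\bigwedge^p}(W')^\vee\otimes\det(V/V_{\ge0})\otimes\det(\fg/\fg_{\ge0})^\vee\otimes\big(\mathrm{Sym}^n((V/V_{\ge0})^\vee)\big)^\vee.$$
The $\lambda$-weights of the first factor are at most $w(W')=w(W)$.
The second factor has weight $-w(V)$, the third has weight $w(\fg)$, and the weights of the last one are at most $0$.
By Lemma \ref{lemweight}, all $\lambda$-weights of $U$ are negative. So Lemma \ref{lemvan} applies.
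\end{proof}

It remains to apply Lemma \ref{lemres} to the Koszul complex.

\begin{proof}[Proof of Theorem \ref{thmc}]
By Proposition \ref{propeq}, $\md(A,d)$ is the zero set of the $G$-equivariant map $F=(f,h)\colon V\to W'$. Let
$$\cK=(\ldots\to\cE_2\to\cE_1\to\cE_0)$$
be the Koszul complex of $F$, with $\cE_0=\cO_V$ in degree $0$.
It is a bounded $G$-equivariant complex, and it is exact outside $\md(A,d)$.
Suppose that $\md(A,d)\cap V^{ss}=\emptyset$. Then Lemma \ref{lemres}, applied to each term of $\cK$, gives
\begin{equation}
\label{zero}
H^*_G(V,\cK)\cong H^*_G(V^{ss},\cK)=0.
\end{equation}

Now view the trivial $G$-module $\kk$ as a complex in degree $0$.
The inclusion of the constants is a map of complexes of $G$-modules $\kk\to\Gamma(V,\cK)$.
Since $F(0)=0$, evaluation of functions at $0\in V$ is a map of complexes of $G$-modules $\Gamma(V,\cK)\to\kk$.
The composite of the two maps is the identity of $\kk$.
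By Remark \ref{remcoh}(b), $H^0(G,\kk)=\kk$ is therefore a direct summand of $H^0_G(V,\cK)$. This contradicts \eqref{zero}.
\end{proof}

\section{Bricks and strictly wild algebras}
\label{secbricks}

Let us say that a dimension vector $d\ne0$ is \textit{$q$-indecomposable} if
\begin{equation}
\label{indec}
q(d)<q(x)+q(d-x)\quad\text{for all dimension vectors $x$ with }0<x<d.
\end{equation}
Equivalently, $(x,d-x)<0$ for all these $x$. For quivers without relations, inequalities of this kind go back to V.~Kac \cite{kac}.
We call $d$ \textit{indivisible} if its entries have no common divisor greater than $1$.
Claims (1), (2) and (4) of Theorem \ref{thmb} will be deduced from the next result.

\begin{thm}
\label{thmbrick}
Every $q$-indecomposable vector $d$ is the dimension vector of a brick.
If $d$ is also indivisible, then the brick can be chosen to be $\theta$-stable for some weight $\theta$.
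\end{thm}

Two lemmas are needed. For $d\in\RR^{Q_0}$ define the weight
$\theta_d(x)=\langle d,x\rangle-\langle x,d\rangle$.
It satisfies $\theta_d(d)=0$ and
\begin{equation}
\label{split}
2\langle x,d-x\rangle=(x,d-x)-\theta_d(x).
\end{equation}

\begin{lem}
\label{lemstable}
If $d$ is $q$-indecomposable, then there are a weight $\theta$ and $\theta$-stable $A$-modules $B_0,\ldots,B_m$
whose dimension vectors are proportional to $d$ and add up to $d$.
\end{lem}

\begin{proof}
Choose a weight $\theta$ with $\theta(d)=0$ such that, for all dimension vectors $x\le d$,
we have $|\theta(x)-\theta_d(x)|<1$, and $\theta(x)\ne0$ unless $x$ is proportional to $d$.
This is possible because the last condition excludes only finitely many proper subspaces of the space of weights vanishing on $d$.

If $x<d$ and $\theta(x)>0$, then the integer $\theta_d(x)$ is non-negative.
So $\langle x,d-x\rangle<0$ by \eqref{indec} and \eqref{split}.
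By Theorem \ref{thmc}, there is a $\theta$-semistable $A$-module with dimension vector $d$.
Take for $B_0,\ldots,B_m$ its composition factors in the category of $\theta$-semistable modules.
\end{proof}

Let $\Sigma_m$ be the quiver with the vertices $0,1,\ldots,m$ and one arrow $j\to0$ for each $j\ge1$.
Lemma \ref{lemstar} is an instance of C.~M.~Ringel's process of simplification \cite{ringel}.

\begin{lem}
\label{lemstar}
Let $B_0,\ldots,B_m$ be bricks with $\Hom_A(B_i,B_j)=0$ for $i\ne j$ and $\Ext^1_A(B_j,B_0)\ne0$ for $j\ge1$.
Then there is a fully faithful exact linear functor $\Phi$ from the representations of $\Sigma_m$ to the $A$-modules
such that $\dv\Phi(U)=\sum_j(\dim U_j)\dv B_j$.
\end{lem}

\begin{proof}
Choose cocycles $\xi_j$ whose classes $[\xi_j]\in\Ext^1_A(B_j,B_0)$ are nonzero.
For a representation $U$ with the maps $u_j\colon U_j\to U_0$, let $\Phi(U)$ be the extension
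$$0\to B_0\otimes U_0\to\Phi(U)\to\bigoplus_{j\ge1}B_j\otimes U_j\to0$$
defined by the cocycles $\xi_j\otimes u_j$.
For a morphism $\varphi=(\varphi_j)$ put $\Phi(\varphi)=\bigoplus_j1\otimes\varphi_j$. This functor is exact and faithful.

Pick a homomorphism $\psi\colon\Phi(U)\to\Phi(U')$.
By the assumptions on $\Hom$, it maps $B_0\otimes U_0$ into $B_0\otimes U_0'$,
and the induced maps on the submodules and on the quotients have the form $1\otimes\varphi_0$ and $\bigoplus_{j\ge1}1\otimes\varphi_j$.
Comparing extension classes, we get $[\xi_j]\otimes(\varphi_0u_j-u_j'\varphi_j)=0$ for all $j\ge1$. So $\varphi$ is a morphism $U\to U'$.
The difference $\psi-\Phi(\varphi)$ factors through a homomorphism $\bigoplus_{j\ge1}B_j\otimes U_j\to B_0\otimes U'_0$, and hence it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmbrick}]
Take $\theta$ and $B_0,\ldots,B_m$ from Lemma \ref{lemstable}, and write $\dv B_j=c_jd$.
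If $m=0$, we are done. This is always the case when $d$ is indivisible.

Suppose that $m\ge1$. Condition \eqref{indec} for $x=c_0d$ reads $2c_0(1-c_0)q(d)<0$, so $q(d)<0$.
By Corollary \ref{corinf}, we can replace the $B_j$ by pairwise non-isomorphic $\theta$-stable modules with the same dimension vectors.
By Corollary \ref{corext}, $\dim\Ext^1_A(B_j,B_0)\ge-c_jc_0q(d)>0$.
The representation of $\Sigma_m$ with $\kk$ at every vertex and the identity on every arrow is a brick.
Its image under the functor of Lemma \ref{lemstar} is a brick with dimension vector $d$.
\end{proof}

\begin{proof}[Proof of claims (1), (2) and (4) of Theorem \ref{thmb}]
For (1), let $d$ be minimal among the nonzero dimension vectors with $q(d)\le0$.
Then $d$ is indivisible, and $q(x)+q(d-x)>0\ge q(d)$ for $0<x<d$.
By Theorem \ref{thmbrick} and Corollary \ref{corinf}, there are a weight $\theta$ and infinitely many non-isomorphic $\theta$-stable modules with dimension vector $d$.

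For (2), let $d$ be minimal among the dimension vectors with $q(d)<0$.
Again $d$ is indivisible, and $q(x)+q(d-x)\ge0>q(d)$ for $0<x<d$.
As before, we find a weight $\theta$ and non-isomorphic $\theta$-stable modules $B_0,\ldots,B_5$ with dimension vector $d$.
By Corollary \ref{corext}, $\dim\Ext^1_A(B_j,B_0)\ge-q(d)>0$, so Lemma \ref{lemstar} applies with $m=5$.

To a vector space $U$ with two endomorphisms $T_1,T_2$ we assign the representation of $\Sigma_5$ given by five subspaces of $U\oplus U$:
the two summands and the graphs of $1$, $T_1$ and $T_2$.
A linear map which respects the first three subspaces has the form $\varphi\oplus\varphi$, and it respects the other two iff $\varphi$ intertwines the endomorphisms.
So this functor is fully faithful, and it is clearly exact. Its composite with $\Phi$ shows that $A$ is strictly wild.

For (4), use induction on $|d|$. If $d$ is $q$-indecomposable, apply Theorem \ref{thmbrick}.
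Otherwise $q(x)+q(d-x)\le q(d)$ for some $0<x<d$, and we apply the induction hypothesis to $x$ and to $d-x$.
\end{proof}

\section{Dense walls and $g$-tame algebras}
\label{secwalls}

We identify the real Grothendieck group of projective $A$-modules with the space of weights.
The \textit{$g$-vector fan} of $A$ consists of the cones spanned by the $g$-vectors of $\tau$-rigid pairs \cite{air,dij},
and $A$ is $g$-tame if the union of these cones is dense.
Let $\mathcal{W}$ be the set of all weights $\theta$ for which there is a nonzero $\theta$-semistable $A$-module, i.e.\ the union of the \textit{walls} of $A$.

We need two facts about the fan. Every cone is a face of a full-dimensional cone \cite{air},
and the interior of a full-dimensional cone does not meet $\mathcal{W}$ \cite{bst,asai}.
So if $A$ is $g$-tame, then $\mathcal{W}$ misses a dense open set.
Claim (3) of Theorem \ref{thmb} is therefore a consequence of Theorem \ref{thmwalls}.

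\begin{thm}
\label{thmwalls}
If $q$ is not weakly non-negative, then the closure of $\mathcal{W}$ has an interior point.
\end{thm}

By assumption, the minimum of $q$ on the simplex $\{x\in\RR^{Q_0}\mid x\ge0,\ |x|=1\}$ is a negative number $-\varepsilon$.
Let it be attained at $p$, and let $\Gamma\subseteq Q_0$ be the support of $p$.
We regard $\RR^\Gamma$ as a subspace of $\RR^{Q_0}$, whose standard basis is denoted by $(e_i)$.
The derivative of $q$ at $p$ vanishes along the face with support $\Gamma$, and $(p,p)=-2\varepsilon$. Hence
\begin{equation}
\label{lagrange}
(x,p)=-2\varepsilon|x|\quad\text{and}\quad q(x)\ge-\varepsilon|x|^2\qquad\text{for all }x\in\RR^\Gamma\text{ with }x\ge0.
\end{equation}
The set $\Gamma$ has at least two elements. Indeed, there is only one $A$-module with dimension vector $e_i$, and it is stable for the zero weight.
So $q(e_i)>0$ by Corollary \ref{corinf}.

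For a weight $\theta$ put $\|\theta\|=\max_i|\theta(e_i)|$, and let $\mathcal{B}=\{\theta\mid\|\theta-\theta_p\|<\varepsilon/4\}$.
Choose a convex open neighbourhood $\mathcal{U}$ of $p$ in $\{d\in\RR^\Gamma\mid|d|=1\}$ such that every $d\in\mathcal{U}$ satisfies
\begin{equation}
\label{nbhd}
d\ge0,\qquad\|\theta_d-\theta_p\|<\varepsilon/4,\qquad(e_i,d-p)\le\varepsilon/2\ \text{ for all }i.
\end{equation}

\begin{lem}
\label{lemball}
If $\theta\in\mathcal{B}$ vanishes on a rational point $d\in\mathcal{U}$, then $\theta\in\mathcal{W}$.
\end{lem}

\begin{proof}
Pick a real vector $x$ with $0\le x\le d$. Let $y$ be one of $x$ and $d-x$, chosen so that $|y|\le1/2$.
By \eqref{lagrange} and \eqref{nbhd},
\begin{align*}
(x,d-x)=(y,d-y)&=(y,p)+(y,d-p)-2q(y)\\
&\le-2\varepsilon|y|+\tfrac{\varepsilon}{2}|y|+2\varepsilon|y|^2\le-\tfrac{\varepsilon}{2}|y|.
\end{align*}
The weight $\theta-\theta_d$ vanishes on $d$ and has norm less than $\varepsilon/2$, so $\theta(x)-\theta_d(x)\le\tfrac{\varepsilon}{2}|y|$.
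Adding the two estimates and using \eqref{split}, we obtain
$$2\langle x,d-x\rangle\le-\theta(x).$$
Thus $\langle x,d-x\rangle<0$ whenever $\theta(x)>0$.
By homogeneity, \eqref{hyp} holds for any positive multiple of $d$ with integer entries, and Theorem \ref{thmc} gives $\theta\in\mathcal{W}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmwalls}]
Let $\Omega$ be the set of all $\theta\in\mathcal{B}$ which take both positive and negative values on $\mathcal{U}$. This set is open.
Since $\theta_p(p)=0$ and $\Gamma$ has at least two elements, there is $\theta\in\mathcal{B}$ which vanishes on $p$ but not on all of $\RR^\Gamma$.
Such a weight belongs to $\Omega$, so $\Omega\ne\emptyset$.

Pick $\theta\in\Omega$. As $\mathcal{U}$ is convex, $\theta(d)=0$ for some $d\in\mathcal{U}$.
Choose rational points $d^{(n)}\in\mathcal{U}$ converging to $d$, and put
$$\theta^{(n)}(x)=\theta(x)-\theta(d^{(n)})\sum_ix_i.$$
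Then $\theta^{(n)}(d^{(n)})=0$ and $\theta^{(n)}\to\theta$.
By Lemma \ref{lemball}, $\theta^{(n)}\in\mathcal{W}$ for all large $n$. So $\Omega$ is contained in the closure of $\mathcal{W}$.
\end{proof}

\end{document}
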